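\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gn}{\Gamma_{\rm nc}}
\newcommand{\Ag}{{\rm Ag}}
\newcommand{\col}{{\rm col}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\title[Schur--Agler functions of quaternionic variables]{And\^o's theorem and the boundary values of Schur--Agler functions of several quaternionic variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schur--Agler functions, slice functions, And\^o's theorem, Fatou's theorem, reproducing kernels.}
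\subjclass[2020]{47A20, 47B32, 47S10, 30G35}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the Schur--Agler classes in $N\ge2$ noncommuting quaternionic variables proposed by Alpay, Colombo and Sabadini. We extend And\^o's theorem to pairs of contractions which satisfy two identities of the unit quaternions. We show that a continuous, strictly contractive function on $S^3\times S^3$ is the boundary function of a Schur--Agler function continuous on the closed bidisk if and only if it is a slice function and is of analytic type on one complex torus. On the polydisk every measurable contractive slice function is a radial boundary function, and Fatou's theorem fails. On the ball Fatou's theorem holds outside a set of Hausdorff dimension at most $5$, for every $N$, and $5$ is best possible.
\end{abstract}

\section{Introduction}

In this paper we look for the counterparts, in several quaternionic variables, of the basic theorems on Schur--Agler functions. The new feature is that the variables do not commute with one another. The questions come from hypercomplex analysis and the methods from operator theory, so we recall what is needed from both sides.

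A function $s$ on the complex polydisk $\mathbb D^N$ is a {\sl Schur--Agler function} if
\[
1-s(z)\overline{s(w)}=\sum_{j=1}^N(1-z_j\overline{w_j})k_j(z,w)
\]
for some positive definite kernels $k_j$. Three facts govern this class.

\noindent $(1)$ Its members are the transfer functions of contractive colligations, and also the functions which are contractive on commuting strict contractions \cite{Ag}.

\noindent $(2)$ For $N=2$ it contains every contractive holomorphic function, by And\^o's theorem \cite{An}. For $N\ge3$ this is false \cite{V}, even up to a constant \cite{vN}.

\noindent $(3)$ Its members have radial limits almost everywhere on the torus $\TT^N$, and are determined by them \cite{R}.

Schur analysis in one quaternionic variable was founded by Alpay, Colombo and Sabadini in \cite{ACS}; see also the book \cite{ACSb}. The paper \cite{ACS} closes by defining Schur--Agler classes of several quaternionic variables, for the polydisk and for the ball, and by proposing their study. Realizations of the related Herglotz functions were obtained in \cite{AACLS}, and realizations in free variables in \cite{BGM}. This accounts for $(1)$. To our knowledge no counterpart of $(2)$ or $(3)$ was known. The functions in question are series in all the words in the variables, so the theory of \cite{GP}, which rests on ordered monomials, does not apply to them.

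We settle both questions. Let $\Gamma=(S^3)^N$ be the distinguished boundary of the quaternionic polydisk. We call $\varphi$ a slice function if $x\mapsto x\varphi(x^{-1}px)$ is real linear for every $p$. This is an algebraic condition, with no differential equation in it. Our results are the following.

\noindent $(a)$ And\^o's dilation theorem holds for every pair of contractions whose commutator $C$ satisfies $T_1CT_1=C=T_2CT_2$. Such a pair obeys von Neumann's inequality over $S^3\times S^3$, with constant $1$ (Theorem \ref{ando}).

\noindent $(b)$ For $N=2$, a continuous function on $\Gamma$ of modulus less than $1$ is the boundary function of a continuous Schur--Agler function exactly when it is a slice function and is of analytic type on $\TT^2$. For larger $N$ the only further obstruction is the commutative one (Theorem \ref{cont} and Corollary \ref{two}).

\noindent $(c)$ Every measurable slice function of modulus at most $1$ is almost everywhere the radial limit of a Schur--Agler function. Some Schur--Agler functions have a radial limit at no point of $\Gamma$ with noncommuting entries (Theorem \ref{meas}).

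\noindent $(d)$ On the ball of $\HH^N$, in contrast, limits exist outside a set of capacity zero, whose Hausdorff dimension is at most $5$. This is sharp (Theorem \ref{ball}).

The tool behind $(a)$--$(c)$ is a sequence of words, without inverse letters, which converges to $1$ on an open subset of $\Gamma$. Nothing of the kind exists on the torus. The underlying idea, cancelling an error by conjugating it with a finite group, is borrowed from inverse-free quantum compiling \cite{SCHL,BO,BG}; for words with inverses see \cite{T}. The way we use these words is in the spirit of noncommutative peak interpolation \cite{Bl}. Result $(d)$ is modelled on Beurling's theorem for the Dirichlet space \cite{Be}; see \cite{CH} for the complex Drury--Arveson space.

There are seven sections after this one. Section \ref{s2} contains the definitions and the operator description of the two classes. The words are constructed in Section \ref{s3}, and Section \ref{s4} is devoted to And\^o's theorem. In Section \ref{s5} we prove an approximation theorem, from which the boundary values on the polydisk are obtained in Section \ref{s6}. The ball is treated in Section \ref{s7}. The last section lists some questions left open.

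\section{Slice functions and the Schur--Agler classes}\label{s2}

Throughout, $N\ge2$. Let $\BB$ be the open unit ball of $\HH$. For $p=(p_1,\dots,p_N)\in\HH^N$ we put $|p|^2=\sum|p_j|^2$, and we consider the polydisk $\BB^N$, the ball $\BB_N=\{|p|<1\}$ and $\Gamma=(\partial\BB)^N$. For a word $w=j_1\cdots j_n$ we write $p^w=p_{j_1}\cdots p_{j_n}$, and similarly for operators. Left and right multiplication by $a$ are denoted by $L_a$ and $R_a$.

The {\sl orbit} of $p$ consists of the points $u^{-1}pu=(u^{-1}p_ju)_j$ with $|u|=1$. A union of orbits is called {\sl invariant}. A point is {\sl commutative} if its entries commute, that is, if its orbit meets $\CC^N$. The noncommutative points of $\Gamma$ form an open set $\Gn$ of full Haar measure.

\begin{Dn}[{\cite[Section 9]{ACS}}]
An $\HH$-valued function $s$ is a Schur--Agler function on $\BB^N$ if there are positive definite kernels $k_j$ such that
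\begin{equation}\label{sa1}
1-s(p)\overline{s(q)}=\sum_{j=1}^N\big(k_j(p,q)-p_jk_j(p,q)\overline{q_j}\big),\qquad p,q\in\BB^N.
\end{equation}
It is a Schur--Agler function on $\BB_N$ if there is a positive definite kernel $k$ such that
\begin{equation}\label{sa2}
1-s(p)\overline{s(q)}=k(p,q)-\sum_{j=1}^Np_jk(p,q)\overline{q_j},\qquad p,q\in\BB_N.
\end{equation}
\end{Dn}

\begin{Dn}
A function $f$ on an invariant set is a {\sl slice function} if for every $p$ the map $\widehat f(p):x\mapsto xf(x^{-1}px)$, extended by $0\mapsto0$, is an $\RR$-linear map of $\HH$.
\end{Dn}

In one variable this is the Representation Formula. The correspondence $f\mapsto\widehat f$, with inverse $f(p)=\widehat f(p)1$, identifies the slice functions with the ${\rm End}_\RR(\HH)$-valued maps satisfying
\begin{equation}\label{equiv}
\widehat f(u^{-1}pu)=L_u^{-1}\widehat f(p)L_u .
\end{equation}
Moreover $\|\widehat f(p)\|$ is the maximum of $|f|$ on the orbit of $p$. So the continuous slice functions on a compact invariant set $K$, with the supremum norm and the product given by composition of the maps $\widehat f(p)$, form a real $C^*$-algebra $\mathscr C(K)$. For $z\in\CC^N$ the map $\widehat f(z)$ commutes with $L_i$. It is therefore a complex $2\times2$ matrix, which we denote by $f_\CC(z)$.

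\begin{La}\label{SW}
If $K\subset\Gn$ is compact and invariant, the real algebra generated by the maps $L_{p_j}$, $L_{p_j}^{-1}$ and $R_a$ is dense in $\mathscr C(K)$.
\end{La}

\begin{proof}
The algebra contains the functions $\re(p^w)I$. These separate orbits, since they determine the real parts of the $p_j$ and the scalar and triple products of their imaginary parts. So its closure contains all continuous invariant real functions. The entries of a point $p\in\Gn$ generate $\HH$, so the values of the algebra at $p$ fill ${\rm End}_\RR(\HH)$. A given element of $\mathscr C(K)$ thus agrees with an element of the algebra at $p$, and by \eqref{equiv} is close to it on an invariant neighborhood of $p$. An invariant partition of unity ends the proof.
\end{proof}

Let $\mathscr P$ be the real algebra of finite sums $f=\sum X^wR_{a_w}$, where $X_1,\dots,X_N$ are free variables commuting with the $R_a$. For a tuple $T$ of operators on a right quaternionic Hilbert space, $f(T)$ is the real linear operator
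\[
f(T)x=\sum(T^wx)a_w .
\]
Taking $T=L_p$ on $\HH$ we get $\widehat f(p)$, where $f(p)=\sum p^wa_w$. In particular polynomials are slice functions.

Let $\|f\|$ be the supremum of $\|f(T)\|$ over all tuples of contractions. Let $\|f\|_c$ be the supremum over commuting contractions, and $\|f\|_\col$ the supremum over tuples with $\sum\|T_jx\|^2\le\|x\|^2$. The completion $\mathscr A$ of $\mathscr P$ in $\|\cdot\|$ is a real operator algebra. Its elements define continuous slice functions on $\overline{\BB}{}^N$. The Sch\"affer unitary dilations of $T_1,\dots,T_N$ are triangular with respect to one and the same decomposition, so $f(T)$ is a compression of $f(U)$ for a tuple $U$ of unitaries. Hence
\begin{equation}\label{iso}
\|X_jf\|=\|f\|,\qquad f\in\mathscr A .
\end{equation}

The next result is the counterpart of $(1)$. The proof follows \cite{Ag}; compare \cite{AACLS,BGM}.

\begin{Pn}\label{agler}
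A function is a Schur--Agler function on $\BB^N$ if and only if it is a pointwise limit of polynomials $f_n$ with $\|f_n\|\le1$. A pointwise limit on $\BB_N$ of polynomials with $\|f_n\|_\col\le1$ is a Schur--Agler function on $\BB_N$. Both classes are closed under pointwise limits.
\end{Pn}

\begin{proof}
In \eqref{sa1} we have $k_j(p,p)\le(1-|p_j|^2)^{-1}$, and in \eqref{sa2} we have $k(p,p)\le(1-|p|^2)^{-1}$. By compactness the classes are closed under pointwise limits, and it is enough to solve \eqref{sa1} or \eqref{sa2} on finite sets.

Let $\|f\|\le1$ and fix $m$ points of $\BB^N$. Let $P_j$ be the diagonal matrix of their $j$-th entries, $e$ the column of ones, and $v=f(P)e$ the column of the values of $f$. The matrices $\sum(K_j-P_jK_jP_j^*)$ with $K_j\ge0$ form a closed convex cone. Let $G$ be a Hermitian matrix in the dual cone for the pairing $\re\tr$. Then $G\ge P_j^*GP_j$ for each $j$, and iteration gives $G\ge0$. So the $P_j$ are contractions for the form $y^*Gx$, and $v^*Gv\le e^*Ge$. By the Hahn--Banach theorem $ee^*-vv^*$ lies in the cone, which is \eqref{sa1}. For the ball the dual condition is $G\ge\sum P_j^*GP_j$, and the argument is the same.

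Conversely, assume \eqref{sa1}. Write $k_j(p,q)=\langle h_j(p),h_j(q)\rangle$ in a left quaternionic Hilbert space $\mathscr E_j$. Let $\mathscr E=\bigoplus\mathscr E_j$, with coordinate projections $\Pi_j$, and let $h=(h_j)$. By \eqref{sa1}, the rule $(1,(p_jh_j(p))_j)\mapsto(s(p),h(p))$ extends to a left linear contraction $\left(\begin{smallmatrix}D&B\\C&A\end{smallmatrix}\right)$ of $\HH\oplus\mathscr E$. For a tuple $T$ of contractions on $\mathscr H$, the operator $Z=\sum T_j\otimes\Pi_j$ is a contraction of $\mathscr H\otimes_\HH\mathscr E$. Hence for $r<1$ the transfer function
\begin{equation}\label{transfer}
D+rBZ(I-rAZ)^{-1}C=\sum_{n\ge0}r^n\sum_{|w|=n}T^wR_{a_w}
\end{equation}
is a contraction. Here $R_{a_\emptyset}=D$ and $R_{a_w}=B\Pi_{j_1}A\cdots A\Pi_{j_n}C$. Each homogeneous term in \eqref{transfer} has norm at most $r^n$, so the series converges in $\mathscr A$. For $T=L_p$ its value at $1$ is $s(rp)$. Letting $r\to1$ we obtain the claim.
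\end{proof}

For a holomorphic matrix function $F$ on $\mathbb D^N$, let $\|F\|_\Ag$ be the supremum of $\|F(S)\|$ over commuting strict contractions on complex Hilbert spaces. Let $A_N$ be the closure of the $2\times2$ matrix polynomials in this norm. By And\^o's theorem, $A_2$ is the matrix bidisk algebra with the supremum norm.

We shall use {\sl Cole's lemma}: the quotient of a unital operator algebra by a proper closed two-sided ideal has an isometric unital representation on a Hilbert space \cite[Section 2.3]{BLM}. The real case follows by complexification.

\begin{La}\label{comm}
For $f\in\mathscr A$ we have $\|f\|_c=\|f_\CC\|_\Ag$. If $\|f\|_c<1$, there is $g\in\mathscr A$ with $\|g\|<1$ and $\|f-g\|_c=0$.
\end{La}

\begin{proof}
If $S$ is a commuting tuple on a complex space $\mathscr H$, then $f_\CC(S)=f(S\otimes I)$ on the quaternionic space $\mathscr H\otimes_\CC\HH$. This gives $\|f_\CC\|_\Ag\le\|f\|_c$. If $\mathscr H$ is quaternionic, we regard it as a complex space by means of $R_i$. The map $x\mapsto(x\otimes1-xj\otimes j)/\sqrt2$ is a right linear isometry into $\mathscr H\otimes_\CC\HH$ which intertwines $T$ and $T\otimes I$. This gives the reverse inequality.

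Now represent isometrically the quotient of $\mathscr A$ by the closed ideal generated by the commutators of the $X_j$. The $R_u$ with $|u|=1$ are contractions with contractive inverses, so they make the space a quaternionic Hilbert space. The $X_j$ act on it as commuting contractions. Thus the quotient norm of $f$ is at most $\|f\|_c$.
\end{proof}

\section{Words which converge to the identity}\label{s3}

We identify $\partial\BB$ with $SU(2)\subset SL_2(\CC)$. Words never contain inverse letters.

\begin{La}\label{words}
Let $p^0\in\Gn$ and $1\le j\le N$. There are a neighborhood $\mathcal U$ of $p^0$ in $SL_2(\CC)^N$ and words $w_n$, all beginning with $j$, such that $P^{w_n}\to I$ uniformly for $P\in\mathcal U$.
\end{La}

\begin{proof}
The closure $G$ of the values of the nonempty words at $p^0$ is a compact subsemigroup of $SU(2)$, hence a subgroup. It is not abelian. So it is finite, or the normalizer of a maximal torus, or all of $SU(2)$. In each case it contains a finite nonabelian group $\{u_1=I,u_2,\dots,u_m\}$. This group acts irreducibly on $\CC^2$, so
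\[
\sum_iu_i^{-1}vu_i=\tfrac m2(\tr v)I
\]
for every matrix $v$. If $V=I+v\in SL_2(\CC)$, then $\tr v=-\det v=O(\|v\|^2)$. Expanding the product, we find $\delta>0$ such that
\begin{equation}\label{half}
\Big\|\prod_{i=1}^mA_i^{-1}VA_i-I\Big\|\le\tfrac12\|V-I\|
\end{equation}
whenever $V,A_i\in SL_2(\CC)$, $\|V-I\|<\delta$ and $\|A_i-u_i\|<\delta$.

Since $G$ is a group, any word can be prolonged so that its value at $p^0$ is near a prescribed element of $G$. We can therefore choose words $g_1=\emptyset,g_2,\dots,g_m,w_0$, each a prefix of the next, with $g_2$ beginning with $j$, such that $\|P^{g_i}-u_i\|<\delta$ and $\|P^{w_0}-I\|<\delta$ on a neighborhood $\mathcal U$ of $p^0$.

Suppose that $w_n$ has all the $g_i$ as prefixes, say $w_n=g_ih_i$. Define
\[
w_{n+1}=(h_1g_1)(h_2g_2)\cdots(h_mg_m).
\]
This word begins with $w_n$, so the construction can be repeated. Since $P^{h_ig_i}=(P^{g_i})^{-1}P^{w_n}P^{g_i}$, inequality \eqref{half} gives $\|P^{w_n}-I\|\le2^{-n}\delta$ on $\mathcal U$.
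\end{proof}

\begin{Pn}\label{inverse}
Let $K\subset\Gn$ be compact. For each $j$, the function $p_j^{-1}$ is a uniform limit on $K$ of elements of $\mathscr A$ with real coefficients and norm at most $1$.
\end{Pn}

\begin{proof}
Cover $K$ by $l$ of the neighborhoods given by Lemma \ref{words}, and let $0<\rho<1$. For the $i$-th neighborhood choose a monomial $W_i$, beginning with $X_j$, such that $|1-W_i(p)|\le1-\rho$ there. Put
\[
H=\frac1l\sum_{i=1}^l(1+\rho W_i)(1-\rho W_i)^{-1}\in\mathscr A .
\]
Each term has nonnegative real part at every tuple of contractions. So $\|1-t(H+1)\|<1$ for small $t>0$, the element $H+1$ is invertible in $\mathscr A$, and $b=(H-1)(H+1)^{-1}$ has norm at most $1$. Since $H-1\in X_j\mathscr A$, we have $b=X_jb'$, and $\|b'\|\le1$ by \eqref{iso}. At $p\in K$ one of the terms of $H$ gives $\re H(p)\ge1/(4l(1-\rho))$. Hence
\[
|p_jb'(p)-1|=\frac2{|H(p)+1|}\le8l(1-\rho).
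\]
As $l$ does not depend on $\rho$, it remains to let $\rho\to1$.
\end{proof}

\section{And\^o's theorem in the quaternionic setting}\label{s4}

If $U\in SL_2(\CC)$, then $U+U^{-1}$ is a scalar. It follows that $U[U,V]U=[U,V]$ for every matrix $V$. Thus the relations \eqref{rel} below hold for all pairs of unit quaternions. They also hold for all commuting pairs, and in that case the following theorem is And\^o's.

\begin{Tm}\label{ando}
Let $T_1,T_2$ be contractions on a complex Hilbert space $\mathscr H$, and let $C=T_1T_2-T_2T_1$. Assume that
\begin{equation}\label{rel}
T_1CT_1=C=T_2CT_2 .
\end{equation}
Then $\mathscr H=\mathscr H_0\oplus\mathscr H_1$, where both spaces reduce $T_1$ and $T_2$, the operators commute on $\mathscr H_0$, and they are unitary on $\mathscr H_1$. Consequently the pair has a joint unitary dilation satisfying \eqref{rel}, and
\begin{equation}\label{vn}
\Big\|\sum T^w\otimes M_w\Big\|\le\max_{U\in SU(2)^2}\Big\|\sum U^w\otimes M_w\Big\|
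\end{equation}
for every finite family of complex matrices $M_w$ of the same size.
\end{Tm}

The plan is to build a smooth functional calculus for three central ``traces'' of the pair, and to apply Lemma \ref{words} locally. We begin with two lemmas. The first is a form of the classical Fricke identities. Put
\[
D(x)=4-x_1^2-x_2^2-x_3^2+x_1x_2x_3,\qquad(E_0,E_1,E_2,E_3)=(1,T_1,T_2,T_1T_2).
\]

\begin{La}\label{fricke}
Let $T_1,T_2$ be invertible elements of a complex algebra which satisfy \eqref{rel}. Then
\[
t_1=T_1+T_1^{-1},\quad t_2=T_2+T_2^{-1},\quad t_3=T_1T_2+(T_1T_2)^{-1}
\]
commute with $T_1$ and $T_2$, and $-C^2=D(t)$. For each word $w$ there are polynomials $f_{w,i}$, depending only on $w$, such that $T^w=\sum_if_{w,i}(t)E_i$.
\end{La}

\begin{proof}
We have $[T_1,T_2]=T_1^{-1}CT_1^{-1}=-[T_1^{-1},T_2]$. So $t_1$ commutes with $T_2$, and likewise $t_2$ with $T_1$. Put $A=T_1-t_1/2$ and $B=T_2-t_2/2$. Then
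\[
A^2=t_1^2/4-1,\qquad B^2=t_2^2/4-1,\qquad AB+BA=t_3-t_1t_2/2 .
\]
Since $A^2$ and $B^2$ commute with $A$ and $B$, so does $AB+BA$. These three relations reduce every word to the stated form, and $C^2=(AB+BA)^2-4A^2B^2=-D(t)$.
\end{proof}

\begin{La}\label{torsion}
Let $T_1,T_2$ be as in Theorem \ref{ando}. Let $\mathfrak A$ be the unital algebra they generate, and $\mathfrak I$ the ideal generated by $C$. Then $\Delta=-C^2$ is central in $\mathfrak A$, and $\|C(1-\Delta/4)^n\|\le2$ for all $n$. If $a\in\mathfrak I$ and $\Delta a=0$, then $a=0$.
\end{La}

\begin{proof}
We have $T_jC^2=T_jCT_jCT_j=C^2T_j$. Put $x=(T_1T_2+T_2T_1)/2$ and $y=C/2$. Then
\[
xCx=(T_1T_2-y)C(T_2T_1+y)=C+2y^3=C(1-\Delta/4),
\]
so that $C(1-\Delta/4)^n=x^nCx^n$. This gives the bound. Moreover $x^*x+y^*y\le I$, whence $\sum_n\|yx^n\xi\|^2\le\|\xi\|^2$ for every vector $\xi$. So $C(1-\Delta/4)^n\to0$ strongly, and the same is true of $a(1-\Delta/4)^n$ for $a\in\mathfrak I$. If $\Delta a=0$, the latter operator equals $a$.
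\end{proof}

\begin{proof}[Proof of Theorem \ref{ando}]
We may assume $C\ne0$.

{\bf The functional calculus.} By Lemma \ref{torsion}, $\mathfrak I$ embeds in the algebraic localization $\mathfrak A[\Delta^{-1}]$. In this algebra $C$ is invertible and $T_j^{-1}=CT_jC^{-1}$, so Lemma \ref{fricke} applies. Let $\chi_n$ be the polynomial with $\chi_n(u+u^{-1})=u^n+u^{-n}$. Then
\[
\Delta\chi_n(t_j)=\Delta T_j^n-CT_j^nC\quad(j=1,2),\qquad
\Delta\chi_n(t_3)=\Delta(T_1T_2)^n-C(T_2T_1)^nC .
\]
The right sides are operators in $\mathfrak I$ of norm at most $8$. So for every polynomial $f$ in three variables, $\Delta^3f(t)$ is the image of a unique operator $\Theta(f)\in\mathfrak I$. Let $Q=[-2,2]^3$. A $C^4$ function on $\TT^3$ has summable Fourier coefficients, so expanding $f$ in products of the $\chi_n$ gives
\[
\|\Theta(f)\|\le{\rm const}\,\|f\|_{C^4(Q)} .
\]
Thus $\Theta$ extends to smooth functions on $Q$, with values in the norm closure of $\mathfrak A$. These values commute with $T_1,T_2$, and
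\begin{equation}\label{theta}
\Theta(Df)=\Delta\Theta(f),\qquad T^w\Theta(f)=\sum_i\Theta(f_{w,i}f)E_i .
\end{equation}

{\bf The region $D<0$.} Let $f$ be supported in $\{D<0\}$. The functions $g_n=fD^{-1}(1-D/4)^{-n}$ tend to $0$ in $C^4(Q)$, and $\Theta(f)=\Delta(1-\Delta/4)^n\Theta(g_n)$. By Lemma \ref{torsion}, $\Theta(f)=0$.

{\bf The region $D>0$.} Let $x\in Q$ with $D(x)>0$. The matrix
\[
\frac14\begin{pmatrix}4-x_1^2&x_1x_2-2x_3\\x_1x_2-2x_3&4-x_2^2\end{pmatrix}
\]
has determinant $D(x)/4$ and is positive definite. We take it as the Gram matrix of the imaginary parts of two quaternions with real parts $x_1/2$ and $x_2/2$. This gives a noncommuting pair $p^0$ of unit quaternions with $t(p^0)=x$. The map $t:SL_2(\CC)^2\to\CC^3$ is a submersion at $p^0$, because the Gram map is a submersion at independent vectors. Near $p^0$ the $E_i$ form a basis of the $2\times2$ matrices.

Let $w_n$ be the words of Lemma \ref{words}. It follows that $(f_{w_n,i})_i\to(1,0,0,0)$ uniformly on a complex neighborhood of $x$. The convergence then holds with all derivatives on a smaller real neighborhood. If $f$ is supported in the latter, \eqref{theta} gives $T^{w_n}\Theta(f)\to\Theta(f)$.

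Let $M$ be the closure of the range of $\Theta(f)$. It is invariant under $T_1$ and $T_2$, and $T^{w_n}\to I$ strongly on $M$. Since $w_n$ begins with $j$, the operator $T_j|_M$ has dense range. The same argument applies to the words obtained by moving the first letter of $w_n$ to the end, and it shows that $T_j|_M$ is an isometry. Taking a neighborhood which serves for both $j=1$ and $j=2$, we conclude that $T_1$ and $T_2$ are unitary on $M$. As they are contractions, $M$ reduces them.

Let $\mathscr H_1$ be the closed span of all these spaces $M$, and let $\mathscr H_0=\mathscr H_1^\perp$. Both reduce the pair, and $T_1,T_2$ are unitary on $\mathscr H_1$. By a partition of unity, $\Theta(f)$ has range in $\mathscr H_1$ whenever $f$ is supported in $\{D\neq0\}$. It then vanishes on $\mathscr H_0$, because it leaves $\mathscr H_0$ invariant.

{\bf The surface $D=0$.} Let $\eta$ be a smooth function which is $0$ near the origin and $1$ outside $[-1,1]$. Then $D^5\eta(D/\varepsilon)\to D^5$ in $C^4(Q)$ as $\varepsilon\to0$. So $\Delta^8=\Theta(D^5)$ vanishes on $\mathscr H_0$. Lemma \ref{torsion}, applied to the restricted pair, gives $C=0$ on $\mathscr H_0$.

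And\^o's theorem now provides the dilation on $\mathscr H_0$. It also provides \eqref{vn} there, since $\TT^2$ is realized by diagonal matrices in $SU(2)^2$. On $\mathscr H_1$ consider an irreducible representation of the $C^*$-algebra generated by the pair. By Lemma \ref{fricke} the $t_i$ become scalars, and the dimension is at most $2$. Dimension $1$ gives a point of $\TT^2$. In dimension $2$ the unitary matrices $T_j$ are not scalar and satisfy $T_j^2-t_jT_j+1=0$, so they lie in $SU(2)$. This proves \eqref{vn}.
\end{proof}

\section{Approximation on the distinguished boundary}\label{s5}

The following theorem says that the values on $\Gn$ can be changed at will, at no cost in norm and with almost no effect in the interior or on commuting tuples.

\begin{Tm}\label{glue}
Let $K\subset\Gn$ be compact and invariant. Let $\varphi\in\mathscr C(K)$ with $\max|\varphi|<1$, and let $g\in\mathscr A$ with $\|g\|<1$. Then there are $g_n\in\mathscr A$ with $\|g_n\|<1$ such that $g_n\to\varphi$ uniformly on $K$, $g_n\to g$ locally uniformly on $\BB^N$, and $\|g_n-g\|_c\to0$.
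\end{Tm}

\begin{proof}
Let $\mathscr L$ be the operator algebra of bounded sequences in $\mathscr A$. It contains $\mathscr A$ as the constant sequences. We consider two closed two-sided ideals. The ideal $\mathscr J_1$ consists of the sequences which tend to $0$ uniformly on $K$. The ideal $\mathscr J_0$ consists of those which tend to $0$ both in $\|\cdot\|_c$ and locally uniformly on $\BB^N$. By Proposition \ref{inverse} there are $V_j=(V_{j,n})_n\in\mathscr L$ of norm at most $1$ which tend to $p_j^{-1}$ uniformly on $K$.

{\bf Lifting functions on $K$.} Represent $\mathscr L/\mathscr J_1$ by Cole's lemma. There $X_j$ and $V_j$ are mutually inverse contractions, so $V_j=X_j^*$. Likewise $R_{\overline a}=R_a^*$. The closed algebra generated by these elements is therefore a real $C^*$-algebra. Passing to the limit on $K$ is an injective $*$-homomorphism of it into $\mathscr C(K)$. This map is isometric, and by Lemma \ref{SW} it is onto. Thus every element of $\mathscr C(K)$ is the limit on $K$ of some element of $\mathscr L$, whose norm can be taken arbitrarily close to its own. Let $h\in\mathscr L$, with $\|h\|<1$, have the limit $\varphi$.

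{\bf A central idempotent.} Let $E=((X_1V_{1,n})^{m_n})_n$, where $m_n\to\infty$ so slowly that $E$ tends to $1$ uniformly on $K$. Then $\|E\|\le1$, and $E$ tends to $0$ locally uniformly on $\BB^N$. Put $c_{ik}=X_iX_k-X_kX_i$, so that $c_{ik}E\in\mathscr J_0$. The function $\gamma(p)=\sum_{i<k}|c_{ik}(p)|^2$ is invariant and positive on $K$. Let $h_{ik}\in\mathscr L$ have the limit $\overline{c_{ik}(p)}/\gamma(p)$, and put
\[
e=\sum_{i<k}h_{ik}c_{ik}E .
\]
Then $e\in\mathscr J_0$ and $1-e\in\mathscr J_1$. So $e$ is a central idempotent of $\mathscr Q=\mathscr L/(\mathscr J_0\cap\mathscr J_1)$.

{\bf The idempotent is orthogonal.} Represent $\mathscr Q$ by Cole's lemma, and let $M$ be the range of $e$. The space $M$ is invariant under $\mathscr Q$, and $\mathscr J_1$ acts on it as zero. So on $M$ the operator $E$ is the identity, and $X_j$ has the contractive inverse $V_j$. A contraction which is unitary on an invariant subspace is reduced by it. Hence $M^\perp$ is invariant under the $X_j$ and $E$, and so under $c_{ik}E$. But $c_{ik}E=ec_{ik}E$ has its range in $M$. Thus $c_{ik}E$ vanishes on $M^\perp$, and so does $e$. This means that $e$ is an orthogonal projection.

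It follows that $he+g(1-e)$ has norm at most $\max(\|h\|,\|g\|)<1$ in $\mathscr Q$. Let $(g_n)$ be a representative of norm less than $1$. It differs from $h$ by an element of $\mathscr J_1$ and from $g$ by an element of $\mathscr J_0$, as required.
\end{proof}

\section{Boundary values on the polydisk}\label{s6}

We shall pass from pointwise to uniform estimates by the following lemma.

\begin{La}\label{mazur}
Let $u_n$ be uniformly bounded continuous $\HH$-valued functions on a compact space, with $\limsup|u_n|\le\varepsilon$ at every point. If $\varepsilon'>\varepsilon$, every tail of the sequence has a convex combination of supremum norm less than $\varepsilon'$.
\end{La}

\begin{proof}
The functions $\max(|u_n|-\varepsilon,0)$ tend to $0$ weakly. Apply Mazur's theorem to them.
\end{proof}

\begin{Tm}\label{cont}
Let $\varphi$ be a continuous function on $\Gamma$.

\noindent $(1)$ Assume that $\varphi=s|_\Gamma$, where $s$ is a Schur--Agler function on $\BB^N$ which is continuous on the closed polydisk. Then $\varphi$ is a slice function and $|\varphi|\le1$. Moreover $\varphi_\CC$ extends continuously from $\TT^N$ to a holomorphic function with $\|\varphi_\CC\|_\Ag\le1$.

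\noindent $(2)$ Conversely, assume that $\varphi$ is a slice function, that $\varphi_\CC\in A_N$, and that
\[
\nu(\varphi):=\max\big(\max_\Gamma|\varphi|,\ \|\varphi_\CC\|_\Ag\big)<1 .
\]
Then $\varphi=s|_\Gamma$ for such a function $s$.
\end{Tm}

\begin{proof}
Part $(1)$ follows from Proposition \ref{agler} and Lemma \ref{comm}, since the properties in question pass to bounded pointwise limits.

For $(2)$, let $\varepsilon>0$. By \eqref{equiv}, applied with the quaternion $j$, the Fourier coefficients of $\varphi_\CC$ commute with $L_j$ as well as with $L_i$. They are therefore right multiplications. So the Fej\'er means of $\varphi_\CC$ have the form $f_\CC$ with $f\in\mathscr P$, and they converge to $\varphi_\CC$ in $A_N$. By Lemma \ref{comm} there is $g\in\mathscr A$ with $\|g\|<1$ and $\|g_\CC-\varphi_\CC\|_\Ag<\varepsilon$. In particular $|g-\varphi|<\varepsilon$ at the commutative points of $\Gamma$.

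Exhaust $\Gn$ by compact invariant sets $K_n$. Theorem \ref{glue} gives $g_n\in\mathscr A$ with
\[
\|g_n\|<1,\qquad|g_n-\varphi|<1/n\ \text{ on }K_n,\qquad\|g_n-g\|_c<1/n .
\]
Then $\limsup|g_n-\varphi|\le\varepsilon$ at every point of $\Gamma$. By Lemma \ref{mazur}, a convex combination $s'$ of a tail satisfies $\|s'\|<1$ and $\nu(\varphi-s')<2\varepsilon$.

This conclusion is homogeneous in $\varphi$, and the remainder $\varphi-s'$ is again a continuous slice function whose restriction lies in $A_N$. Fix $\theta$ with $\nu(\varphi)<\theta<1$. We find successively $s_0,s_1,\ldots\in\mathscr A$ such that $\|s_0\|<\theta$, $\|s_n\|<2^{-n}(1-\theta)$ for $n\ge1$, and
\[
\nu(\varphi-s_0-\cdots-s_n)<2^{-n-1}(1-\theta).
\]
The sum $s=\sum s_n\in\mathscr A$ has norm less than $1$ and equals $\varphi$ on $\Gamma$. By Proposition \ref{agler} it is a Schur--Agler function.
\end{proof}

In two variables the Agler norm disappears from the statement.

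\begin{Cy}\label{two}
Let $N=2$, and let $\varphi:\Gamma\to\BB$ be continuous. The following are equivalent:

\noindent $(1)$ $\varphi$ is the boundary function of a Schur--Agler function continuous on $\overline\BB{}^2$.

\noindent $(2)$ $\varphi$ is a slice function, and $\int_{\TT^2}z_1^{-m}z_2^{-n}\varphi(z)\,|dz_1|\,|dz_2|=0$ whenever $m<0$ or $n<0$.
\end{Cy}

\begin{proof}
We have $\varphi_\CC(z)1=\varphi(z)$ and $\varphi_\CC(z)j=j\varphi(\overline z)$. So the integrals in $(2)$ vanish exactly when $\varphi_\CC$ lies in the bidisk algebra. In that case $\|\varphi_\CC\|_\Ag\le\max|\varphi|$ by And\^o's theorem.
\end{proof}

\begin{Rk}
These statements cannot be improved in the three obvious ways.

\noindent $(1)$ The strict inequality is needed. Let $\varphi$ be a continuous invariant function with values in $[0,1]$, equal to $1$ on $\TT^N$ but not everywhere. An extension would have $s(0)=1$, and \eqref{sa1} would then force $s\equiv1$.

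\noindent $(2)$ For $N\ge3$ the Agler norm cannot be dropped. By \cite{V} there is a polynomial $f$ with complex coefficients such that $\max_{\TT^N}\|f_\CC\|<\theta<1<\|f_\CC\|_\Ag$ for some $\theta$. The slice function $f\min(1,\theta/\|\widehat f\|)$ is then a counterexample.

\noindent $(3)$ The correct statement concerns boundary values, and not values in the bidisk. The quaternion $c=p_1p_2-p_2p_1$ is purely imaginary, so $f_n=\frac12\chi_n(2+c^2)$ is bounded by $1$ on $\overline\BB{}^2$. At $p=(ti,tj)$ it is a polynomial in $t$ whose leading coefficient has modulus $2^{2n-1}$. By the estimate following \eqref{transfer}, $\varepsilon f_n$ can be a Schur--Agler function only if $|\varepsilon|\le2^{1-2n}$.
\end{Rk}

We now turn to the counterpart of Fatou's theorem.

\begin{Tm}\label{meas}
$(1)$ A measurable function $\varphi$ on $\Gamma$ is almost everywhere the radial limit $\lim_{r\to1}s(rp)$ of a Schur--Agler function on $\BB^N$ if and only if it agrees almost everywhere with a Borel slice function of modulus at most $1$.

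\noindent $(2)$ There is a Schur--Agler function $s$ on $\BB^N$ such that, for every $p\in\Gn$, the cluster set of $s(rp)$ as $r\to1$ is the whole of $\overline\BB$.
\end{Tm}

\begin{proof}
$(1)$ Suppose that the limits exist almost everywhere. By Fubini's theorem, for almost every $p$ the quantity $\widehat s(rp)u=us(ru^{-1}pu)$ converges for almost every unit $u$. So $\widehat s(rp)$ converges on an invariant Borel set of full measure. The limit, extended by $0$, is contractive and satisfies \eqref{equiv}.

Conversely, let $\varphi$ be a Borel slice function with $|\varphi|\le1$. Apply Lusin's theorem to $\widehat\varphi$ and use \eqref{equiv}. We obtain increasing compact invariant sets $K_n\subset\Gn$, whose union has full measure, and on each of which $\varphi$ is continuous. Put
\[
\Lambda_n=(1-1/n)\overline\BB{}^N\cup\{rp:\ 0\le r\le1,\ p\in K_n\}.
\]
We construct $s_n\in\mathscr A$ such that
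\[
\|s_n\|<1,\qquad|s_n-\varphi|<2^{-n}\ \text{ on }K_n,\qquad|s_{n+1}-s_n|<2^{1-n}\ \text{ on }\Lambda_n .
\]
Theorem \ref{glue} provides $s_1$. Given $s_n$, apply that theorem to $g=s_n$ and to the function $(1-2^{-n-2})\varphi$ on $K_{n+1}$. The resulting sequence $g_k$ satisfies $\limsup_k|g_k-s_n|\le2^{-n}+2^{-n-2}$ at every point of $\Lambda_n$. By Lemma \ref{mazur}, a convex combination of a distant tail serves as $s_{n+1}$.

The sequence $s_n$ converges uniformly on each $\Lambda_m$. Its limit is a Schur--Agler function on $\BB^N$, is continuous on $\Lambda_m$, and equals $\varphi$ on $K_m$.

$(2)$ Let $(a_n)$ be a dense sequence in $\BB$, and let compact invariant sets $K_n$ exhaust $\Gn$. Constants are slice functions. So by Theorem \ref{glue} we can choose successively $s_n\in\mathscr A$ with $\|s_n\|<1$, and radii $r_n\uparrow1$, such that
\[
|s_n-s_{n-1}|<2^{-n}\ \text{ on }r_{n-1}\overline\BB{}^N,\qquad|s_n(r_np)-a_n|<2^{-n}\ \text{ for }p\in K_n .
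\]
The limit $s$ is a Schur--Agler function, and $|s(r_np)-a_n|\le2^{1-n}$ on $K_n$.
\end{proof}

\section{The unit ball case}\label{s7}

On the ball the situation is reversed. Let
\[
d(p,q)=\min_{|u|=1}|pu-uq|
\]
be the distance between the orbits of $p$ and $q$. The {\sl energy} of a positive measure $\mu$ on $\partial\BB_N$ is $I(\mu)=\iint d(p,q)^{-2}\,d\mu(p)\,d\mu(q)$. A Borel set is {\sl polar} if it carries no nonzero measure of finite energy. For $p\in\partial\BB_N$ and $\alpha>1$ we consider the parabolic region
\[
\Omega_\alpha(p)=\{p'\in\BB_N:\ |p'-p|^2<\alpha(1-|p'|)\},
\]
which contains the radius ending at $p$.

\begin{Tm}\label{ball}
$(1)$ Let $s$ be a Schur--Agler function on $\BB_N$. For all $p\in\partial\BB_N$ outside a polar set, $s$ has a limit at $p$ within every $\Omega_\alpha(p)$. Polar sets have Hausdorff dimension at most $5$.

\noindent $(2)$ Let $E\subset\partial\BB_N$ be a compact polar set of noncommutative points. Then some Schur--Agler function on $\BB_N$ has a radial limit at no point of $E$. There are such sets of dimension $5$.
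\end{Tm}

Both parts rest on the real linear map $\Phi_{p,q}x=\sum p_jx\overline{q_j}$ of $\HH$. Its norm is at most $|p||q|$, and
\begin{equation}\label{accr}
\Phi_{p,q}^n=\sum_{|w|=n}L_{p^w}R_{\overline{q^w}},\qquad
\langle\Phi_{p,q}x,x\rangle=\tfrac12\big((|p|^2+|q|^2)|x|^2-|px-xq|^2\big),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product.

\begin{proof}[Proof of $(1)$]
Let $k_0(p,q)=\sum_wp^w\overline{q^w}=(I-\Phi_{p,q})^{-1}1$. Its reproducing kernel space $\mathscr H(k_0)$ consists of the series $\sum p^wa_w$ with square summable coefficients, and polynomials are dense in it. Iterating \eqref{sa2} we get
\[
k_0(p,q)-s(p)\overline{s(q)}=k(p,q)+\sum_{w\ne\emptyset}p^ws(p)\overline{q^ws(q)} .
\]
This kernel is positive definite, so $s\in\mathscr H(k_0)$ by \cite[Lemma 5.1]{ACS}.

By \eqref{accr},
\[
|k_0(p',q')|\le\frac2{(1-|p'|^2)+(1-|q'|^2)+d(p',q')^2}.
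\]
The triangle inequality then gives $|k_0(p',q')|\le C_\alpha d(p,q)^{-2}$ for $p'\in\Omega_\alpha(p)$ and $q'\in\Omega_\alpha(q)$.

We now use the classical linearization. Let $f\in\mathscr H(k_0)$ and $I(\mu)<\infty$. Let $p\mapsto p'\in\Omega_\alpha(p)$ be a Borel map with finitely many values, and choose unit quaternions $c(p)$ with $\overline{c(p)}f(p')=|f(p')|$. Then
\[
\int|f(p')|\,d\mu(p)=\Big\langle f,\int k_0(\cdot,p')c(p)\,d\mu(p)\Big\rangle_{\mathscr H(k_0)}\le\|f\|_{\mathscr H(k_0)}\big(C_\alpha I(\mu)\big)^{1/2}.
\]
By monotone convergence the same bound holds for $\int\sup_{\Omega_\alpha(p)}|f|\,d\mu(p)$. Apply it to $s$ minus a polynomial. Since polynomials are dense, the oscillation of $s$ at $p$ within $\Omega_\alpha(p)$ vanishes for $\mu$-almost every $p$. So the exceptional set is polar.

A Borel set of dimension greater than $5$ carries, by Frostman's lemma \cite[Chapter 8]{M}, a nonzero measure which gives mass at most $\rho^\beta$ to balls of radius $\rho$, for some $\beta>5$. An orbit is a Lipschitz image of $S^3$, so $\{q:d(p,q)<\rho\}$ is covered by $C\rho^{-3}$ such balls. Its mass is at most $C\rho^{\beta-3}$, and $\beta-3>2$. Hence the energy is finite.
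\end{proof}

\begin{proof}[Proof of $(2)$]
We first construct an Evans measure. Let $\mu_n$ minimize the energy for the continuous kernel $\min(d^{-2},n)$ among probability measures on $E$, and let $e_n$ be the minimum. Varying $\mu_n$ towards a point mass shows that its potential is at least $e_n$ on $E$. If $(e_n)$ were bounded, a weak cluster point of $(\mu_n)$ would have finite energy. So we can choose $n_k$ with $e_{n_k}\ge2^k$. The probability measure $\mu=\sum_{k\ge1}2^{-k}\mu_{n_k}$ satisfies
\begin{equation}\label{evans}
\int d(p,q)^{-2}\,d\mu(q)=\infty,\qquad p\in E .
\end{equation}
We replace $\mu$ by its average under conjugation, which preserves \eqref{evans}. The numbers $m_w=\int\overline{q^w}\,d\mu=\int\re(q^w)\,d\mu$ are then real. Put
\[
H(p)=1+2\sum_{n\ge1}\sum_{|w|=n}p^wm_w .
\]

Let $\sum\|T_jx\|^2\le\|x\|^2$. For $|q|=1$ the operator $Z_q=\sum T_jR_{\overline{q_j}}$ is a contraction, and for $r<1$
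\[
H(rT)=\int(I+rZ_q)(I-rZ_q)^{-1}\,d\mu(q).
\]
So the series of $H_r=H(r\,\cdot)$ converges in $\|\cdot\|_\col$, and the real part of $H(rT)$ is at least $(1-r)/(1+r)$. Hence $b_r=(H_r-1)(H_r+1)^{-1}$ belongs to the completion of $\mathscr P$ in this norm, and $\|b_r\|_\col<1$. The function
\[
\psi(\zeta)=\frac{\cos\log(1+\zeta)}{\cosh(\pi/2)}
\]
is bounded by $1$ on the right half-plane and real on the real axis. By von Neumann's inequality applied to $b_r$, we have $\|\psi(H_r)\|_\col\le1$. By Proposition \ref{agler}, $s(p)=\psi(H(p))$ is a Schur--Agler function on $\BB_N$.

Fix $p\in E$. Since $\tr(L_aR_b)=4\re a\re b$, formula \eqref{accr} gives
\[
\re H(rp)=\frac14\int\sum_\lambda\re\frac{1+r\lambda}{1-r\lambda}\,d\mu(q),
\]
where $\lambda$ runs over the eigenvalues of $\Phi_{p,q}$. All the terms are nonnegative. The fixed vectors of the contraction $\Phi_{p,p}$ commute with $p$, so they are real, and $1$ is a simple eigenvalue. For $q\in\partial\BB_N$ near $p$ there is therefore a smooth real eigenvalue $\lambda(q)\le1$ with $\lambda(p)=1$. Thus $\lambda(q)\ge1-C|p-q|^2$. The eigenvalues depend only on the orbit of $q$. So $\Phi_{p,q}$ has a real eigenvalue which is at least $1-Cd(p,q)^2$ whenever $d(p,q)$ is small. Fatou's lemma and \eqref{evans} now give $\re H(rp)\to\infty$ as $r\to1$.

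It follows that $\log|1+H(rp)|$ passes through every large multiple of $\pi$. At these radii $\re s(rp)$ has modulus at least $1/\cosh(\pi/2)$, and it takes both signs. So the radial limit does not exist.

Finally, $SO(3)$ acts freely and isometrically on the noncommutative points of $\partial\BB_N$. The orbit space is a Riemannian manifold of dimension $4N-4\ge4$, whose distance is locally comparable to $d$. A closed two-dimensional disk in it has finite area, so it carries no measure of finite energy for the kernel $d^{-2}$ \cite[Chapter 8]{M}. Its preimage is a compact polar set of dimension $5$.
\end{proof}

\section{Concluding remarks}

The classes \eqref{sa1} and \eqref{sa2} coincide in one variable, and we have seen that in two or more variables their boundary theories have little in common. We mention three questions which the present paper leaves open.

\noindent $(1)$ Theorem \ref{cont} computes the infimum of the norms of the extensions of $\varphi$. We do not know for which $\varphi$ it is attained. For $N\ge3$ we also do not know whether the hypothesis $\varphi_\CC\in A_N$ can be weakened to finiteness of the Agler norm.

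\noindent $(2)$ Theorem \ref{ball} identifies the compact exceptional sets among the noncommutative points. At commutative points the potential theory of the complex Drury--Arveson space \cite{CH} should intervene.

\noindent $(3)$ In $SU(2)$ every reducible tuple commutes, and this is why Theorem \ref{ando} reduces to And\^o's theorem. It would be interesting to know for which other compact matrix groups the analogue of \eqref{vn} holds.

\end{document}
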